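\documentclass[a4paper]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bw}{\mathbf w}
\newcommand{\Fq}{\mathbf F_q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\rO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
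\newcommand{\op}{\mathrm{op}}
\newcommand{\rt}{\mathrm t}
\newcommand{\Mod}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Car}{Car}

\title[Integral Lusztig Correspondence and Howe Correspondence]
{Lusztig Correspondence and Howe Correspondence over the $\ell$-adic Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a dual pair of a symplectic group and an even orthogonal group over a
finite field of odd characteristic $p$. Pan proved that the Lusztig
correspondence reduces the Howe correspondence of complex characters to the
unipotent case. We lift this theorem to the $\ell$-adic integers, for every prime
$\ell\neq p$ and every block. We construct Morita equivalences which induce
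Lusztig correspondences on characters, and which carry the Weil bimodule to the
tensor product of an identity bimodule with the Weil bimodule of the unipotent
blocks of a smaller pair. Consequently the theta lifts of all simple modules in
characteristic $\ell$, together with their submodule structure and the derived
lifts, are determined by the unipotent blocks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $\Fq$ be a finite field of odd characteristic $p$. Let $V$ be an orthogonal
space of even dimension and $W$ a symplectic space over $\Fq$, and let
$\omega_{V,W}$ be the Weil representation of $\rO(V)\times\Sp(W)$. If $G$ is one
of the two groups and $s$ is a semisimple element of its dual group, there is a
\emph{modified Lusztig correspondence}
\[
\Xi_s\colon\cE(G)_s\longrightarrow\cE(G^{(0)}\times G^{(1)}\times G^{(2)})_1 .
\]
The three factors belong to the eigenvalues of $s$ different from $\pm1$, equal
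to $-1$, and equal to $1$. The main theorem of Pan \cite{Pan19} says that, up to
twists by sign characters, these bijections turn the Howe correspondence into
$\mathrm{id}\otimes\mathrm{id}\otimes\Theta_1$, where $\Theta_1$ is the Howe
correspondence of unipotent characters. It extends the work of
Aubert--Michel--Rouquier \cite{AMR}. The twists were removed by suitable choices
of $\Xi_s$ in \cite{Pan22} and \cite{Wang}. Other descriptions of the
correspondence, including multiplicities, are due to Ma--Qiu--Zou \cite{MQZ} and
Kriz \cite{Kriz}.

These results concern representations in characteristic zero. Let $\ell\neq p$
be a prime, and let $\cO$ be the ring of integers of a sufficiently large
$\ell$-adic field, with residue field $\kk$. The Weil representation is defined
over $\cO$, so it gives a functor
\[
\Theta_{V,W}=\omega_{V,W}\otimes_{\cO[\rO(V)]}-
\]
on lattices and on modular representations. When $\ell$ divides the orders of
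the groups, a decomposition of the Weil character does not describe this
functor. Earlier work in this setting includes Aubert's study of modular
Harish-Chandra series \cite{Aubert} and the study of modular Weil representations
by Imai--Tsushima \cite{IT2}. Our purpose is to prove Pan's theorem for the
functor itself.

\subsection{}\label{s:statement}
By a \emph{space} we mean an orthogonal or symplectic space of even dimension
over $\Fq$. The isometry group of a space $X$ is denoted by $G(X)$. A semisimple
$\ell'$-element $s$ of the dual group defines a central idempotent $e_s$ of
$\cO G(X)$ (cf.~Subsection~\ref{s:facts}), and $e_1$ is the sum of the unipotent
blocks.

Fix an orthogonal space $V_t$ and a semisimple $\ell'$-element $t\in\SO(V_t)$
without the eigenvalue $1$. Its centralizer in $\rO(V_t)$ is
$G^{(0)}\times G^{(1)}$. To a space $X_0$ we attach a space $X$ of the same kind.
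If $X_0$ is orthogonal, then $X=V_t\oplus X_0$. If $X_0$ is symplectic, then
$\dim X=\dim V_t+\dim X_0$. Extending $t$ by the identity, we regard it as an
element of the dual group of $G(X)$. Every semisimple $\ell'$-class arises in this
way, and $G^{(2)}=G(X_0)$. Put
\[
A=\cO[G^{(0)}\times G^{(1)}]e_1,\qquad
A_X=\cO G(X_0)e_1,\qquad B_X=\cO G(X)e_t .
\]
If $V,W$ are attached to $V_0,W_0$, we have a $(B_W,B_V)$-bimodule and an
$(A_W,A_V)$-bimodule
\[
\Omega_{W,V}=e_t\,\omega_{V,W}\,e_t,\qquad
\Omega^0_{W,V}=e_1\,\omega_{V_0,W_0}\,e_1 .
\]
For given $V$ and $W$, the Weil representation is the direct sum of the bimodules
$\Omega_{W,V}$ as $t$ varies. We normalize it as in \cite{MQZ}
(cf.~Subsection~\ref{s:notation}).

\begin{thm*}
Let $q$ be odd and let $\ell\neq p$ be any prime. There are Morita equivalences
\[
\Xi_X\colon B_X\Mod\longrightarrow(A\otimes A_X)\Mod,
\]
one for each space $X_0$, with the following properties.
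\begin{enumerate}
\item[(i)] On characters, $\Xi_X$ sends the Deligne--Lusztig character
$R_{\bT^*,tu}$ to $R_{\bT^*,u}$ for every $\ell$-element $u$ commuting with $t$,
both being normalized by a sign to have positive degree. In particular, $\Xi_X$
induces a modified Lusztig correspondence on $\cE(G(X))_t$.
\item[(ii)] For every orthogonal $V_0$ and every symplectic $W_0$, the
equivalences $\Xi_V$ and $\Xi_W$ carry $\Omega_{W,V}$ to the bimodule
$A\otimes\Omega^0_{W,V}$. Thus the diagram
\[
\begin{CD}
B_V\Mod @>{\Theta_{V,W}}>> B_W\Mod\\
@V{\Xi_V}VV @VV{\Xi_W}V\\
(A\otimes A_V)\Mod @>{\mathrm{id}\otimes\Theta_{V_0,W_0}}>> (A\otimes A_W)\Mod
\end{CD}
\]
commutes up to natural isomorphism.
\end{enumerate}
\end{thm*}

The prime $\ell=2$ is allowed, and one family of equivalences serves for all
dimensions and both orthogonal Witt towers. If $\ell$ does not divide the group
orders, we recover Pan's theorem without the sign twists. In characteristic
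$\ell$ we obtain the following statement, in which $M\boxtimes N$ stands for
$\Xi_X^{-1}(M\otimes N)$.

\begin{cor*}
Let $M$ be a $\kk\otimes A$-module and $N$ a $\kk\otimes A_V$-module. For all
$i\geq0$,
\[
\Tor_i^{\kk[\rO(V)]}(\kk\otimes\omega_{V,W},\,M\boxtimes N)\simeq
M\boxtimes\Tor_i^{\kk[\rO(V_0)]}(\kk\otimes\omega_{V_0,W_0},\,N).
\]
If $M$ is simple, then $\Theta_{V,W}(M\boxtimes N)$ and $\Theta_{V_0,W_0}(N)$ have
isomorphic lattices of submodules and the same composition multiplicities.
\end{cor*}

Every simple $\kk[\rO(V)]$-module is of the form $M\boxtimes N$ for some $t$. We
do not describe the modular correspondence inside the unipotent blocks. Nor do we
treat odd orthogonal groups, for which \cite{Pan19} has a companion theorem.

\subsection{}
The theorem of Bonnaf\'e--Rouquier \cite{BR} gives a Morita equivalence lifting
the Lusztig correspondence when the centralizer is a Levi subgroup. It does not
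separate $G^{(1)}$ from $G^{(2)}$. We therefore construct $\Xi_X$ directly, in a
form that can be compared with the Weil representation. First we modify Lusztig
induction from $T\times G(X_0)$ to $G(X)$, where $T$ is a torus, by
Artin--Schreier sheaves, so that it becomes exact. For an orthogonal group two
such functors are available, and an algebraic argument deduces from them a tensor
factorization of $B_V$. Next we prove that the modified induction commutes with
theta lifting. Finally, a doubling argument transports the factorization from one
Witt tower to the others.

Several ingredients have their origin elsewhere. The modified induction is a
relative and explicit variant of the tilting representations of Eteve
\cite{Eteve} and Zhu \cite{Zhu}, written by means of Whittaker averaging as in
\cite{BY}. The role of reflections with non-trivial monodromy is that of the
endoscopy of Lusztig--Yun \cite{LY}; see also \cite{Eteve2} for a categorical
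approach to the Jordan decomposition. Our Mackey computations combine the torus
argument of \cite{DL} with Deodhar's stratification \cite{Deodhar}. Weil
representations were realized in the cohomology of varieties of Heisenberg type
by Imai--Tsushima \cite{IT1} and Takaya \cite{Takaya}. The computation in
Subsection~\ref{s:commute} is a twisted form of Kudla's filtration \cite{Kudla},
and the description of invariants in Lemma~\ref{l:doubling} goes back to Howe
\cite{Howe}.

\subsection{}
The paper is arranged in the following way. Section~2 lists the known results
that we use and proves a criterion for a sum of blocks to be a tensor product.
Section~3 constructs the exact induction functors and applies the criterion to
orthogonal groups. Section~4 compares these functors with theta lifting.
Section~5 proves the theorem.

\section{Blocks and Central Bimodules}

\subsection{Basic notations}\label{s:notation}
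Let $K$ be the fraction field of $\cO$ and $\pi$ a uniformizer. Only finitely many
groups enter the construction of each $\Xi_X$, and we enlarge $\cO$ so that $K$ and
$\kk$ split them. Modules are finitely generated. We write $M^\vee$ for the
$\cO$-dual of a lattice, and $M^\rt$ for a bimodule whose sides have been
interchanged by $g\mapsto g^{-1}$. A bar over a space denotes extension of scalars
to $\overline{\mathbf F}_q$, and $F$ is the Frobenius map. Tate twists are omitted.

Fix a non-trivial additive character $\psi$ of $\Fq$, and let $\chi$ be the
quadratic character of $\Fq^\times$. The representation
$\omega_{V,W}=\omega_{W,V}$ is the restriction of the Weil representation of
\cite{Gerardin}, multiplied on $\rO(V)$ by $(\chi\circ\det)^{\dim W/2}$. Suppose
that $X,Y$ are spaces of opposite kinds and $Y=L\oplus L^*$ is split. Then
$\omega_{X,Y}$ is realized on the $\cO$-valued functions on $\Hom(L,X)$. The group
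$G(X)\times\GL(L)$ acts by permutations. The unipotent radical of the Siegel
parabolic subgroup acts at $\phi\in\Hom(L,X)$ by the character corresponding to
the Gram matrix of $\phi$.

\subsection{Known results}\label{s:facts}
Let $G=G(X)$. As in \cite{Pan19}, the Deligne--Lusztig characters and complexes of
an orthogonal group are induced from the special orthogonal group. We use the
following facts.

\begin{enumerate}
\item[(F1)] Let $s$ be a semisimple $\ell'$-element of the dual group. The union
of the Lusztig series of the elements with $\ell'$-part $s$ is the set of
characters of a sum of blocks $\cO Ge_s$ (cf.~\cite{BM}). The Deligne--Lusztig
complexes $R\Gamma_c(Y(\dot w),\cO)e_\theta$, with $\theta$ of order prime to
$\ell$ and in the series of $s$, belong to $\cO Ge_s$ and generate its perfect
complexes as a thick subcategory. For a connected group, if the centralizer of $s$
is a Levi subgroup $\mathbf L^*$, then $\cO\mathbf L^Fe_1$ is Morita equivalent to
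$\cO Ge_s$. On characters this equivalence is the twist by $s$ followed by Lusztig
induction, up to sign (cf.~\cite{BR} th\'eor\`emes A, A$'$ and B$'$).

\item[(F2)] The series $\cE(G)_s$ is in bijection with $\cE(C_{G^*}(s))_1$
(Lusztig; cf.~\cite{Pan19} proposition 4.1). The regular character of $G$ is a
rational combination of the sums $\sum_\theta R_{\bT,\theta}$ (cf.~\cite{DL}
proposition 7.5).

\item[(F3)] If $\rho\otimes\rho'$ occurs in $K\otimes\omega_{V,W}$, then the
semisimple classes of $\rho$ and $\rho'$ agree after the eigenvalue $1$ is removed
(cf.~\cite{AMR} proposition 2.4, \cite{Pan19} \S6.1). The representation
$K\otimes\omega_{V,W}$ is multiplicity free (cf.~\cite{MQZ} theorem 1.4).

\item[(F4)] An element of $\rO(V)$ is conjugate to its inverse in $\rO(V)$. An
element of $\Sp(W)$ is conjugate to its inverse by a similitude of multiplier $-1$
(cf.~\cite{Won}).
\end{enumerate}

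\subsection{Central bimodules and frames}\label{s:frames}
A \emph{block algebra} will mean an $\cO$-algebra Morita equivalent to a sum of
blocks of a finite group. In the rest of this section $A$ and $B$ are arbitrary
block algebras, $Z=Z(A)$ and $\bar A=A/\pi A$. Recall that $A$ is symmetric, its
Cartan matrix $\Car(A)$ is non-singular, and its decomposition map is onto.
Moreover,
\begin{equation}\label{e:rigid}
Z(\bar A)=Z/\pi Z,\qquad \Ext^1_{A\otimes A^\op}(A,A)=0 .
\end{equation}
Both equalities hold because $\cO G$ is a permutation module under conjugation.

Let $R=A$ or $\bar A$. We call an $R$-bimodule \emph{central} if it is a direct
summand of some $R^n$, and \emph{centrally generated} if it is a quotient of some
$R^n$. If $R$ is a single block, a central bimodule is isomorphic to some $R^n$.

\begin{lem}\label{l:central}
Let $N$ be an $R$-bimodule which is projective on each side.
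\begin{enumerate}
\item[(i)] If $N$ is centrally generated, then it is central.
\item[(ii)] If $R=A$ and $N$ embeds in a central bimodule with torsion-free
cokernel, then $N$ is central.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $R$ is a block. Choose a surjection $R^n\to N$ with $n$ minimal,
and let $N'$ be its kernel. Then $N'\otimes_R-$ is an exact subfunctor of
$\mathrm{id}^{\oplus n}$. For a simple module $S$ we have
$N'\otimes_RS=S\otimes K_S$, with a subspace $K_S\subset\kk^n$.

Let $M$ be a non-split extension with socle $S$ and head $S'\not\simeq S$. If a
linear form on $\kk^n$ kills $K_S$, the resulting map $N'\otimes_RM\to M$ factors
through $N'\otimes_RS'$, so it is zero. Hence $K_{S'}\subset K_S$. The quiver of $R$
is strongly connected because the Cartan matrix is symmetric. So $K_S$ is
independent of $S$. If it were non-zero, Nakayama's lemma would allow us to omit one
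generator of $N$. Thus $N'=0$, which proves (i). Part (ii) is (i) for $N^\vee$.
\end{proof}

A $(B,A)$-bimodule $P$ is called a \emph{frame} if it is projective on each side,
it is a generator over $B$, and $\End_B(P)$ is a central $A$-bimodule. In this case
$C=\End_{B\otimes A^\op}(P)^\op$ is projective over $Z$, and
\[
\End_B(P)^\op=A\otimes_ZC .
\]
So $B$ is Morita equivalent to $A\otimes_ZC$. Each $\rho\in\Irr(B)$ occurs in
$P\otimes_Ax$ for exactly one $x\in\Irr(A)$, which we call the \emph{label} of
$\rho$. The direct summands of the bimodules $P^n$ correspond to projective
$C$-modules. By comparing heads, two such summands are isomorphic as soon as they
have the same character as $B$-modules.

\begin{lem}\label{l:frame}
Let $P$ be a $(B,A)$-bimodule and $Q$ an $(A,B)$-bimodule. Suppose that both are
projective on each side and generators over $B$, and that $Q\otimes_BP$ is central.
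Then $P$ is a frame, and $P^\vee$ is a direct summand of some $Q^n$.
\end{lem}
\begin{proof}
Let $E=\End_B(P)^\op$. The right $E$-module $Q\otimes_BP$ is a projective generator.
Hence the map from $E$ to the central bimodule $\End_A(Q\otimes_BP)$ is injective
modulo $\pi$. By Lemma~\ref{l:central}(ii), $P$ is a frame.

Now $Q\otimes_BP=A\otimes_ZN$, where $N$ is a right $C$-module which is projective
over $Z$. Tensoring with simple $A$-modules shows that $N$ is a projective generator
modulo each maximal ideal of $Z$. So $N$ is a projective generator over $C$. The
bimodules $Q$ and $P^\vee$ correspond to $N$ and $C$, and the last assertion follows.
\end{proof}

\subsection{A criterion for tensor factorization}

\begin{prop}\label{p:factor}
Let $P_i$ be a frame for $(B,A_i)$, where $i=1,2$. Suppose that
\begin{enumerate}
\item[(a)] $M=\Hom_B(P_2,P_1)$ is projective over $A_2\otimes A_1^\op$;
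\item[(b)] the labels give a bijection $\Irr(B)\to\Irr(A_1)\times\Irr(A_2)$.
\end{enumerate}
Then this bijection is induced by a Morita equivalence between $B$ and
$A_1\otimes A_2$. Under it, $P_i$ has the same indecomposable summands as
$A_1\otimes A_2$, regarded as an $(A_1\otimes A_2,A_i)$-bimodule.
\end{prop}
\begin{proof}
The centers $Z_i$ of the $A_i$ map to $Z(B)$, so we may assume that $A_1$ and $A_2$
are blocks. Using $P_2$, we replace $B$ by $A_2\otimes_{Z_2}C$. Then $P_2=B$ and
$P_1=M$. Let $J$ be the Jacobson radical of $A_2$, and put
$\bar C=C\otimes_{Z_2}\kk$. For a simple right $A_2$-module $S$ put
$M_S=S\otimes_{A_2}M$. This is a $(\bar C,\bar A_1)$-bimodule and a projective
generator over $\bar C$.

\emph{Step 1: the radical filtration.} For an $A_2$-bimodule $N$ on which the two
actions of $Z_2$ agree, define the $A_1$-bimodule
\[
\Phi(N)=\Hom_B(M,N\otimes_{A_2}M)=M^\vee\otimes_B(N\otimes_{Z_2}C)\otimes_BM .
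\]
The functor $\Phi$ is exact. By (a), $\Phi(N)$ is projective on each side over $A_1$
when $N$ is a lattice, and over $\bar A_1$ when $\pi N=0$.

We know that $\Phi(A_2)$ is central. Suppose that $\Phi(J^n)$ is central. Then
$\Phi(J^n/J^{n+1})$ is central over $\bar A_1$ by Lemma~\ref{l:central}. By
\eqref{e:rigid}, the surjection between them is given by a matrix of maximal rank
over the local ring $Z_1/\pi Z_1$. Its kernel $\Phi(J^{n+1})$ is therefore central.
By induction this holds for all $n$, and the maps of centralizers
\begin{equation}\label{e:onto}
\Phi(J^n)^{A_1}\longrightarrow\Phi(J^n/J^{n+1})^{A_1}
\end{equation}
are onto. The cases $n=0,1$ show that $\Hom_{\bar C}(M_S,M_{S'})$ is central if
$S=S'$, and, for one of the two orderings, if $S$ and $S'$ are adjacent in the
quiver of $A_2$. In particular,
\[
\End_{\bar C}(M_S)^\op=\bar A_1\otimes_{Z(\bar A_1)}D_S
\]
with $D_S$ free over $Z(\bar A_1)$. Put $\bar D_S=D_S\otimes_{Z(\bar A_1)}\kk$.

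\emph{Step 2: $\bar D_S$ is a matrix algebra.} We have
\[
\Car(B)=\Car(A_2)\otimes\Car(\bar C),\qquad
\Car(\bar C)=\Car(A_1)\otimes\Car(\bar D_S).
\]
So $\Car(\bar D_S)$ is non-singular. Let $\rho$ have labels $(x,y)$, and write
$\rho=y\otimes\eta$ with $\eta\in\Irr(C)$. A subscript will denote the image of an
algebra in a representation, and $d(\cdot)$ a column of decomposition numbers.

Put $E=\End_B(M)^\op$. The quotient $(A_1)_x\otimes_{A_1}\Phi((A_2)_y)$ of $E$ is
torsion free, and by (b) its only character is $\rho$. So it equals $E_\rho$, which
is Morita equivalent to $B_\rho=(A_2)_y\otimes C_\eta$. Let $S$ be a simple module of
$(A_2)_y$, and pass to the quotients by the ideal generated by the annihilator of
$S$. We find that $C_\eta/\pi$ is Morita equivalent to
$((A_1)_x/\pi)\otimes\bar D_S$. Comparing Cartan matrices gives
\[
d(\eta)d(\eta)^\rt=d(x)d(x)^\rt\otimes\Car(\bar D_S).
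\]
Thus $\Car(\bar D_S)$ has rank one. It is therefore a single integer, which is
independent of $S$ by the formula for $\Car(\bar C)$. The last display shows that
this integer is a square $v^2$ and that $d(\eta)=v\,d(x)$. Then $v$ divides all
decomposition numbers of $B$, so $v=1$.

It follows that $D_S$ is a matrix algebra over $Z(\bar A_1)$. Hence
$M_S\simeq I_S^{m_S}$ for an invertible $(\bar C,\bar A_1)$-bimodule $I_S$. If $S,S'$
are adjacent, the invertible bimodule $\Hom_{\bar C}(I_S,I_{S'})$ is central, so
$I_S\simeq I_{S'}$. Thus $I_S=I$ is independent of $S$.

\emph{Step 3: making the two actions commute.} Replace $A_2$ and $C$ by Morita
equivalent algebras so that $\dim S=m_S$ for all $S$ and $I=\bar C=\bar A_1$. Then
$M/JM\simeq B/JB$, and this lifts to an isomorphism $M\simeq B$ of left modules. The
right action of $A_1$ gives a homomorphism $f\colon A_1\to B$ with
$f(a)\equiv1\otimes\bar a$ modulo $JB$. We have $\Phi(J^n)=J^nB$ and
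$J^nB/J^{n+1}B=(J^n/J^{n+1})\otimes\bar A_1$.

Choose $a_j\in A_1$ and linear forms $\lambda_j$ on $\bar A_1$ such that the maps
\begin{equation}\label{e:forms}
b\longmapsto\lambda_j([b,\bar a_j])
\end{equation}
form a basis of the dual of $\bar A_1/Z(\bar A_1)$. Lift $\lambda_j$ to a
$Z_2$-linear map $C\to Z_2$, and extend it to a map $\Lambda_j\colon B\to A_2$ of
$A_2$-bimodules. Let $c_j\in\cO$ lift $\lambda_j(\bar a_j)$.

Conjugation of $f$ by $1+\beta$, with $\beta\in J^nB$ and $n\geq1$, changes
$\Lambda_j(f(a_j))$ by $(1\otimes\lambda_j)([\beta,\bar a_j])$ modulo $J^{n+1}$. By
the choice of \eqref{e:forms} these changes can be prescribed arbitrarily. So by
successive approximation we may assume that $\Lambda_j(f(a_j))=c_j$ for all $j$.

Let $D$ be the centralizer of $f(A_1)$ in $B$, and let $\alpha\in A_2$. Suppose that
$\alpha=\delta+\beta$ with $\delta\in D$ and $\beta\in J^nB$. Then
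\[
\Lambda_j([\beta,f(a_j)])=\Lambda_j([\alpha,f(a_j)])=[\alpha,c_j]=0 .
\]
So the class of $\beta$ lies in $(J^n/J^{n+1})\otimes Z(\bar A_1)$, and
\eqref{e:onto} gives $\alpha\in D+J^{n+1}B$. Starting from $n=0$, we conclude that
$\alpha\in D$.

We have obtained a homomorphism $A_1\otimes A_2\to B$. It is onto modulo $J$, hence
onto, and the two ranks are equal. So it is an isomorphism. The assertion about
$P_1$ and $P_2$ follows from the construction.
\end{proof}

\section{Projective Deligne--Lusztig Bimodules}

\subsection{Words and their varieties}\label{s:words}
Let $X_0$ be a space and $a\geq0$. Put $X_a=E\oplus X_0\oplus E^*$, where $E$ and
$E^*$ are isotropic with dual bases $e_1,\dots,e_a$ and $e_1^*,\dots,e_a^*$. Let
$\bG\supset\bG_0$ be the algebraic isometry groups of $X_a$ and $X_0$, and put
$\Gamma=G(X_0)$. Let $T$ be the diagonal torus of $\GL(E)$, with simple roots
$\alpha_1,\dots,\alpha_{a-1}$. The stabilizer of the standard full flag of $E$ is
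$\bP=T\bG_0U$, where $U$ is its unipotent radical. We represent the Weyl group $W_a$
of type $B_a$ by rational elements acting trivially on $X_0$. For $v\in W_a$ put
$l(v)=\dim U/(U\cap vUv^{-1})$.

A \emph{letter} is a variety with a map to $\bG$, a function called its
\emph{phase}, and a length $l$. There are three kinds.
\begin{itemize}
\item The letter $n_i$, for $1\leq i\leq a$, is any rational representative of the
$i$th simple reflection of $W_a$, with phase $0$ and the length just defined. Here
$n_a$ interchanges the lines of $e_a$ and $e_a^*$ and fixes their orthogonal
complement. Its length is even in the orthogonal case and odd in the symplectic case.
\item The letter $\sigma_i$, for $i<a$, is the root subgroup
$\xi\mapsto u_{-\alpha_i}(\xi)$, with phase $\xi$ and length $0$.
\item A \emph{Gauss letter} is a cocharacter $z\mapsto\lambda(z)$ of $T$, with phase
$cz$ for some $c\in\Fq^\times$ and length $-1$.
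\end{itemize}
All letters commute with $\bG_0$. A word $\bw=(\cK_1,\dots,\cK_r)$ is \emph{standard}
if it consists of letters $n_i$. It is \emph{tilting} if it contains no $n_i$ with
$i<a$. Let $\nu(\bw)$ be the number of letters $n_a$. Put
\[
\cK(\bw)=T\times U\times\cK_1\times U\times\dots\times\cK_r\times U,\qquad
d(\bw)=2(r+1)\dim U-\sum_jl(\cK_j).
\]
Let $\mu\colon\cK(\bw)\to\bG$ be the product map and $f$ the sum of the phases. For a
space $X$ of the same kind and dimension as $X_a$, define
\[
\cD_X(\bw)=\{\,(g,k)\mid g\colon\bar X_a\to\bar X\text{ an isometry},\
k\in\cK(\bw),\ g^{-1}F(g)=\mu(k)\,\}.
\]
By Lang's theorem this is empty or a $G(X)$-torsor over $\cK(\bw)$. In the orthogonal
case it is non-empty precisely when the types of $X$ and $X_0$ differ by
$(-1)^{\nu(\bw)}$. The group $\Gamma$ acts freely by
$(g,k)\gamma=(g\gamma,\gamma^{-1}k\gamma)$. Let $\tau\colon\cD_X(\bw)\to T$ be the
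first coordinate of $k$, and let $\psi(f)$ denote the Artin--Schreier sheaf of $f$
with coefficients in $\cO$. We define
\[
\cP_X(\bw)=R\tau_!\,\psi(f)\,[d(\bw)],
\]
a complex of sheaves of $(\cO G(X),\cO\Gamma)$-bimodules on $T$.

We record two reductions. They also apply to the strata considered later.

\begin{enumerate}
\item[(R1)] For $\xi\neq0$ we have
$u_{-\alpha_i}(\xi)\in U\alpha_i^\vee(\xi^{-1})n_iU$. So separating $\xi\neq0$ from
$\xi=0$ gives a distinguished triangle
\[
\cP_X(\dots,\lambda,n_i,\dots)\to\cP_X(\dots,\sigma_i,\dots)\to\cP_X(\dots,\dots)\to,
\]
where $\lambda$ is a Gauss letter and the last word omits $\sigma_i$.

\item[(R2)] In a word without letters $\sigma_i$, the factor $\tau$ can be moved to
any place and merged with the Gauss letters. Let $\bw$ be standard with product
$w\in W_a$. Then $T$ acts by $g\mapsto gh$, transitively on the base. Hence
$\cP_X(\bw)=\cE_w\otimes_{\cO T^{wF}}\cP_X(\bw)_1$, where $\cE_w$ is the sheaf of the
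Lang covering of $T$ for $wF$. The Gauss sum
$R\Gamma_c(\Gm,\psi(cz)\otimes\lambda^*\cE_w)$ is free of rank one over $\cO T^{wF}$,
in degree one (cf.~\cite{SGA} Sommes trig., \S4). So inserting Gauss letters in a
standard word does not change $\cP_X(\bw)$.
\end{enumerate}

It follows that the cohomology sheaves of $\cP_X(\bw)$ are lisse and tame. Such a
complex decomposes functorially according to the prime-to-$\ell$ part
$\theta=(\theta_1,\dots,\theta_a)$ of its monodromy. We view $\theta$ as a point of
the dual torus. From now on $t$ is fixed as in Subsection~\ref{s:statement}, and we
consider two situations.
\begin{enumerate}
\item[(I)] $2a=\dim V_t$, and $X$ is attached to $X_0$. We keep the part where all
$\theta_i\neq1$, and multiply by $e_1\in\cO\Gamma$.
\item[(II)] $X=V_t\oplus V_0$ is orthogonal, $2a=\dim V_0$, and $V_t$ plays the role
of $X_0$. We keep the part where all $\theta_i=1$, and multiply by $e_t\in\cO\Gamma$.
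\end{enumerate}
In each case we call the result the \emph{relevant part}. Its stalk at $1$,
multiplied on the left by $e_t$, is denoted by $P_X(\bw)$ in (I) and by $P'_X(\bw)$
in (II). In (I), if $X$ is orthogonal and $V_t$ is not split, we also twist the action
of $\Gamma$ by $\det$. This twist has no effect on the arguments of this section.

For a standard word and a character $\theta$ of $T^{wF}$, the Euler characteristic of
the $\theta$-part gives maps $R_{\bw,\theta}$ and $R'_{\bw,\theta}$ on virtual
characters. They are Lusztig inductions up to sign. Write $r_{\bT,\theta}$ for the
Deligne--Lusztig character normalized to have positive degree. For characters in the
series under consideration, transitivity of Lusztig induction and the parity of
$d(\bw)$ give
\begin{equation}\label{e:trans}
R_{\bw,\theta}(r_{\bT_0,\theta_0})=r_{\bT_w\times\bT_0,\,\theta\otimes\theta_0},
\end{equation}
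and likewise for $R'_{\bw,\theta}$. Here $\bT_w$ is a maximal torus of type $w$ in an
orthogonal group of dimension $2a$, and we abbreviate $r_{\bT_w,\theta}$ to
$r_{\bw,\theta}$. We do not distinguish $\theta$ from $\theta^{-1}$, since they give
the same Deligne--Lusztig character. By (F1), $P_X(\bw)$ vanishes unless
$(-1)^{\nu(\bw)}$ is the type of $V_t$.

\subsection{A vanishing lemma}
Take two sets of data with the same $X$, each in situation (I) or (II), and mark the
second by primes. Assume that both varieties are non-empty. The map $x=g^{-1}g'$
identifies the quotient of their product by $G(X)$ with
\[
\cZ=\{\,(x,k,k')\mid\mu(k)F(x)=x\mu(k')\,\}.
\]
So the direct image of $\psi(f+f')$ on $T\times T'$ computes the derived tensor
product of the two complexes over $G(X)$.

Start from $x_0=F(x)$. Multiply on the left by the last unipotent factor and the last
letter of $k$, and continue in this way through $\bw$. Then do the same on the right
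with the inverses of the factors of $k'$. This gives $x_1,\dots,x_N$, one for each
letter. The equation of $\cZ$ becomes
\begin{equation}\label{e:close}
\tau u_0\,x_N\,u_0'^{-1}\tau'^{-1}=x .
\end{equation}
We stratify $\cZ$ by the double cosets $\bP x_j\bP'$.

\begin{lem}\label{l:vanish}
Suppose that the direct image of a stratum has a non-zero relevant part.
\begin{enumerate}
\item[(i)] If the two situations are the same, then every $x_j$ lies in a coset
$\bP v_j\bP$ with $v_j\in W_a$. Moreover, each letter $n_a$ multiplies $v_j$ by $n_a$
on the corresponding side.
\item[(ii)] If they are different, then $x_jE'\subset E^\perp$ and $x_jE'\cap E=0$
for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
By (R1) and (R2) we may assume that both words are standard. Fix a rational Borel
subgroup $T_0U_0$ of $\bG_0$. Put $\bT=TT_0$, $U_\bB=UU_0$ and $\bB=\bT U_\bB$, and
use similar notation for the primed data.

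By (F1), the relevant part stays non-zero after tensoring with suitable
Deligne--Lusztig complexes of $\Gamma$ and $\Gamma'$. These come from varieties
$g_0^{-1}F(g_0)=k_0$, with $k_0\in T_0U_0\dot yU_0$, by prescribing the monodromy on
$T_0$. Replace $x$ by $g_0^{-1}xg_0'$, and conjugate $k,k'$ by $g_0,g_0'$. The tensor
product is then computed by the equation
\[
\mu(k)k_0F(x)=x\mu(k')k_0'.
\]
The conditions on double cosets are unchanged, and now $x_0=k_0F(x)k_0'^{-1}$.

The group $U_0$ normalizes $U$ and commutes with the letters. So we may replace each
factor $U$ by $U_\bB$, at the cost of an affine space. Up to an affine bundle, we may
also expand $U_\bB n_aU_\bB$ along a reduced expression of $n_a$ relative to $\bB$. In
the orthogonal case one factor of this expression normalizes $\bB$. Finally, we refine
the stratum by the $(\bB,\bB')$-double cosets of all partial products.

Some piece has a non-zero direct image on $\bT\times\bT'$ with monodromy
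$(\theta,\theta')$ of the prescribed kind. In (I), the coordinates of $\theta$ equal
to $1$ are exactly those of $T_0$. In (II), they are exactly those of $T$. This
remains true when the torus variable is moved past a letter of $\bw$.

Move the two torus variables next to $x_j\in\bB v\bB'$. If $\tau v\tau'^{-1}=v$, then
$\tau x_j\tau'^{-1}\in U_\bB x_jU_{\bB'}$. The two unipotent factors depend
algebraically on the data, and they can be absorbed by the next unipotent variable on
each side. So the direct image is constant along this subtorus. Hence $v$ carries
$\theta'$ to $\theta^{-1}$, both being moved to this place. Comparing the coordinates
equal to $1$ gives (ii) and the first assertion of (i).

Suppose that a simple reflection $s_\alpha$ in the expansion of $n_a$ leaves the
Bruhat cell unchanged. Modulo $U_\bB$ on the left, the partial product is then
$\dot s_\alpha u_\alpha(\eta)\dot s_\alpha x'$. Here $U_\alpha x'\subset x'U_{\bB'}$,
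and $\eta\neq0$ is a coordinate of the unipotent variable. We have
\[
\dot s_\alpha u_\alpha(\eta)\dot s_\alpha\in
U_\alpha\,\alpha^\vee(\pm\eta^{-1})\,\dot s_\alpha\,U_\alpha .
\]
So left multiplication by $\alpha^\vee(z)$ can be absorbed by rescaling $\eta$ and
changing the next unipotent variables. Thus $\theta$, moved to this place, is trivial
on $\alpha^\vee$. But its value there is $\theta_a\theta_i^{\pm1}$ for a coordinate
$\theta_i$ of $T_0$, or $\theta_a$ if $\alpha$ is a long root of a symplectic group.
The second case occurs only in (I), so neither value is $1$. Therefore every
$s_\alpha$ multiplies the Bruhat cell by $s_\alpha$. The same argument applies on the
right, and (i) follows.
\end{proof}

\subsection{Two Mackey formulas}

\begin{prop}\label{p:mackey}
If $\bw,\bw'$ are tilting words, then $P_X(\bw)^\rt\otimes^L_{B_X}P_X(\bw')$ is a
central bimodule placed in degree $0$. The same holds for $P'_X$.
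\end{prop}
\begin{proof}
By \eqref{e:rigid} it is enough to treat one stratum, which we may take as in
Lemma~\ref{l:vanish}(i). For $x\in\bP v\bP$ define $h(x)\in T\bG_0$ by
$x\in Uh(x)vU$. Consider a step $x_j=yux_{j-1}$, where $u\in U$ and $y$ runs through a
letter $\cK$. Put $v=v_{j-1}$.

If $\cK$ is a Gauss letter, there is no condition on $(u,y)$. If $\cK=n_a$, then $u$
is arbitrary when $l(n_av)>l(v)$. Otherwise $u$ lies in an affine space of codimension
$l(n_a)$.

Let $\cK=\sigma_i$ and $\alpha=\alpha_i$. If $v^{-1}\alpha>0$, then $u$ is arbitrary,
and $v_j$ is $v$ for $\xi=0$ and $n_iv$ for $\xi\neq0$. If $v^{-1}\alpha<0$, then
\[
x_j\in U\,u_{-\alpha}(\xi)u_\alpha(\eta)\,h(x_{j-1})v\,U,
\]
where $\eta$ is a coordinate of $u$. On the locus $\eta=0$ neither $v_j$ nor $h(x_j)$
depends on $\xi$, so the integral of $\psi(\xi)$ will vanish. For $\eta\neq0$ put
$\xi'=\xi+\eta^{-1}$. Then
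\[
x_j\in U\,u_{-\alpha}(\xi')\,\alpha^\vee(\pm\eta)n_i\,h(x_{j-1})v\,U,
\]
and the phase is $\xi'-\eta^{-1}$. Here $v_j$ is $n_iv$ for $\xi'=0$ and $v$ for
$\xi'\neq0$.

So, apart from the locus $\eta=0$, the admissible pairs $(u,y)$ always form a variety
$\mathbb A^n\times\Gm^c$ with
\begin{equation}\label{e:degree}
2n+c=2\dim U-l(\cK)+l(v_j)-l(v_{j-1}).
\end{equation}
The phase is a linear form with non-zero coefficients in the coordinates of $\Gm^c$.
The element $h(x_j)$ is a $W_a$-conjugate of $h(x_{j-1})$ times a $T$-valued monomial
in these coordinates. The steps on the right are treated in the same way.

Let $x\in\bP v_0\bP$. Equation \eqref{e:close} imposes one condition on $h(x_N)$ and
$h(x)$. When it holds, $(u_0,u_0')$ runs through an affine space of dimension
$\dim U-l(v_0)$. The fibers of $x\mapsto h(x)$ are affine spaces of dimension
$\dim U+l(v_0)$.

Integrate over $(u_0,u_0')$ and then over the steps in reverse order. At each stage
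the result depends on $x_j$ only through $h(x_j)$, which justifies discarding the loci
$\eta=0$. After the affine spaces are removed, we are left with the equation
\[
h=\tau\cdot{}^wF(h)\cdot\lambda(z)\cdot{}^{v_0}\tau'^{-1},\qquad
h\in T\times\bG_0,\quad z\in\Gm^C,
\]
where $w\in W_a$ and $\lambda$ is a $T$-valued monomial. The $\bG_0$-component of $h$
runs through $\Gamma$ and gives the regular bimodule $\cO\Gamma$. The $T$-component
gives a Lang covering. By (R2), the integral over $z$ is free over $\cO$ and lies in
degree $C$. Since $v_N=v_0$, the total degree is $d(\bw)+d(\bw')$ by \eqref{e:degree}.
Passing to direct summands proves the proposition.
\end{proof}

For each $w\in W_a$ choose a standard word with product $w$. Take all tilting words
obtained from these by deleting each $n_i$ with $i<a$ or replacing it by $\sigma_i$.
Let $P_X$ and $P'_X$ be the direct sums of the $P_X(\bw)$ and of the $P'_X(\bw)$ over
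these words. In (I) we use the same list of words for every $X$. Put
$A_t=\cO[\rO(V_t)]e_t$.

\begin{cor}\label{c:frames}
The complex $P_X$ is a frame for $(B_X,A_X)$, and $P'_V$ is a frame for $(B_V,A_t)$.
They remain frames after adding the complexes of further tilting words. The bimodule
of a tilting word is not changed by inserting Gauss letters.
\end{cor}
\begin{proof}
Let $\bw$ be tilting. The complex $P=P_X(\bw)$ is perfect on each side because both
groups act freely. In the symplectic case let $\delta$ be a similitude of multiplier
$-1$, and in the orthogonal case let $\delta=1$. On $X_a$ we can take such a
similitude to commute with $\GL(E)$, so it only changes the representative $n_a$. Hence
the conjugate $P^\delta$ is, as a complex of $G(X)$-modules, again that of a tilting
word. So $(P^\delta)^\rt\otimes^L_{B_X}P\otimes^L\kk$ lies in degree $0$.

By (F4), $S^\delta$ is dual to $S$ for every simple module $S$. Let $i$ be the top
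degree of the cohomology of $P\otimes^L\kk$. A simple quotient in that degree shows
that the above tensor product is non-zero in degree $2i$. So $i=0$. The dual argument
applies to the bottom degree. Thus $P$ is a bimodule, projective on each side.

By (R1) and (R2), the complex of a standard word lies in the triangulated category
generated by the corresponding tilting words. Then \eqref{e:trans} and (F2) show that
the regular character of $B_X$ is a rational combination of characters of direct
summands of the left module $P_X$. The regular character has non-zero inner product
with every irreducible Brauer character of $B_X$. Hence $P_X$ is a generator. Now apply
Proposition~\ref{p:mackey} and Lemma~\ref{l:frame}. The same proof works for $P'_V$.

Gauss letters do not change the character, by (R1) and (R2). So the last assertion
follows from Subsection~\ref{s:frames}.
\end{proof}

\begin{prop}\label{p:mixed}
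Let $V=V_t\oplus V_0$. Then $\Hom_{B_V}(P_V,P'_V)$ is projective over
$A_V\otimes A_t^\op$. For standard words and $x\in\Irr(A_t)$, $y\in\Irr(A_V)$, we have
\[
\langle R_{\bw,\theta}(y),R'_{\bw',\theta'}(x)\rangle
=\langle x,r_{\bw,\theta}\rangle\,\langle y,r_{\bw',\theta'}\rangle .
\]
\end{prop}
\begin{proof}
Let both words be standard, and consider the stratum of Lemma~\ref{l:vanish}(ii). By a
framed flag we mean a full flag in a maximal isotropic subspace, together with bases of
its graded pieces. The image of $x_jE'$ in $E^\perp/E=\bar V_0$ is a framed flag
$\beta'(x_j)$. In the same way $x_j^{-1}E$ gives a framed flag $\beta(x_j)$ in
$\bar V_t$. By Witt's theorem, $(\beta,\beta')$ is onto and its fibers are the
$U\times U'$-orbits.

A step $x_j=n_iux_{j-1}$ does not change $\beta'$. If $i<a$, then $u$ is arbitrary, and
$\beta(x_j)$ runs through the framed flags in relative position $n_i$ to
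$\beta(x_{j-1})$, with affine spaces as fibers. If $i=a$, the condition on $u$ is that
$u^{-1}e_a^*$ be orthogonal to $x_{j-1}E'$. It confines the $\bar V_0$-component of this
vector to a coset of a maximal isotropic subspace. So $u$ again runs through an affine
space, and $\beta(x_j)$ is the unique framed flag in relative position $n_a$. The steps
on the right are symmetric. When \eqref{e:close} holds on framed flags, its solutions
$(u_0,u_0')$ form an affine space.

So the stratum is an iterated affine bundle, over $T\times T'$, above the product of two
varieties of chains of framed flags. These are the Deligne--Lusztig varieties of $\bw$
for $\rO(V_t)$ and of $\bw'$ for $\rO(V_0)$. This gives the formula; no sign occurs
because $l(n_a)$ is even.

It also shows that $P_V(\bw)^\rt\otimes^L_{B_V}P'_V(\bw')$ is perfect over
$A_V\otimes A_t^\op$. By (R1) and (R2) the same holds for tilting words. So the lattice
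$P_V^\rt\otimes_{B_V}P'_V$ is projective. By Lemma~\ref{l:frame} we may replace
$P_V^\rt$ by $P_V^\vee$.
\end{proof}

\subsection{Factorization for orthogonal groups}
Put $Z_X=Z(A_X)$ and $C_X=\End_{B_X\otimes A_X^\op}(P_X)^\op$. For $X=V_t$ the module
$Q=P_{V_t}$ is a projective generator of $A_t$, and we put
$A^\circ=\End_{A_t}(Q)^\op$.

An isomorphism of $Z_X$-algebras $C_X\simeq A^\circ\otimes Z_X$ gives a Morita
equivalence between $B_X$ and $A^\circ\otimes A_X$. It therefore gives a labeling
$\rho_{x,y}$ of $\Irr(B_X)$ by $\Irr(A_t)\times\Irr(A_X)$. We call it a
\emph{trivialization} of $X$ if
\begin{equation}\label{e:L}
R_{\bw,\theta}(y)=\sum_x\langle x,r_{\bw,\theta}\rangle\,\rho_{x,y}
\end{equation}
for all standard $\bw$, all $\theta$ and all $y$. Given trivializations of $X$ and $Y$,
we regard a $(B_X,B_Y)$-bimodule as a bimodule over $A^\circ\otimes A_X$ and
$A^\circ\otimes A_Y$, and hence as an $A^\circ$-bimodule.

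Let $X^+$ be the sum of $X$ and a hyperbolic plane. Let $N\subset G(X^+)$ be the
unipotent radical of the stabilizer of an isotropic line. We write
\[
H_X=e_t\,\cO[G(X^+)/N]\,e_t
\]
for the $(B_{X^+},B_X)$-bimodule of Harish-Chandra induction.

\begin{prop}\label{p:orth}
The orthogonal spaces $V=V_t\oplus V_0$ have trivializations for which every $H_V$ is a
central $A^\circ$-bimodule.
\end{prop}
\begin{proof}
Let $\rho\in\Irr(B_V)$ have label $x$ for $P'_V$ and label $y$ for $P_V$. Standard words
are generated by tilting words. So $\rho$ can occur in $R_{\bw,\theta}(y_1)$ only if
$y_1=y$, and in $R'_{\bw',\theta'}(x_1)$ only if $x_1=x$. By \eqref{e:trans} we have
$R_{\bw,\theta}(r_{\bw',\theta'})=R'_{\bw',\theta'}(r_{\bw,\theta})$. Hence
\[
\langle\rho,R_{\bw,\theta}(y)\rangle\langle y,r_{\bw',\theta'}\rangle
=\langle\rho,R'_{\bw',\theta'}(x)\rangle\langle x,r_{\bw,\theta}\rangle .
\]
Every character occurs in some Deligne--Lusztig character. So there is a rational number
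$c_\rho$ such that
\[
\langle\rho,R_{\bw,\theta}(y)\rangle=c_\rho\langle x,r_{\bw,\theta}\rangle,\qquad
\langle\rho,R'_{\bw',\theta'}(x)\rangle=c_\rho\langle y,r_{\bw',\theta'}\rangle
\]
for all choices of the words and characters. The multiplicity of $\rho$ in
$P_V\otimes y$ is $c_\rho\langle x,Q\rangle$, so $c_\rho>0$.

By Proposition~\ref{p:mixed}, the sum of the $c_\rho^2$ over all $\rho$ with given labels
is $1$. So every pair of labels occurs. By (F2) we have
$|\Irr(B_V)|=|\Irr(A_t)|\,|\Irr(A_V)|$. Therefore the label map is bijective and
$c_\rho=1$.

Now Proposition~\ref{p:factor} gives a Morita equivalence between $B_V$ and
$A_t\otimes A_V$. By comparing characters, it carries $P_V$ to $Q\otimes A_V$. This is a
trivialization.

Finally, consider a word for $V^+$ which does not involve the first coordinate. On the
fiber $\tau=1$ the vector $ge_1$ is rational. So, up to an affine bundle, this fiber is
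$G(V^+)/N\times_{G(V)}\cD_V(\bw)_1$. Hence $H_V\otimes_{B_V}P'_V$ is a sum of bimodules
$P'_{V^+}(\bw)$ of tilting words. By Corollary~\ref{c:frames},
$\Hom_{B_{V^+}}(P'_{V^+},H_V\otimes_{B_V}P'_V)$ is central over $A_t$. The last assertion
of Proposition~\ref{p:factor} then shows that $H_V$ is central.
\end{proof}

\section{Deligne--Lusztig Bimodules and the Weil Representation}

In this section $X$ and $Y$ are spaces of opposite kinds. We use the notation of
Subsection~\ref{s:words} for $X$, and put $\nu=\nu(\bw)$. Let $\det_Y$ be the determinant
of $G(Y)$, which is trivial when $Y$ is symplectic.

\subsection{A family of Heisenberg varieties}
Let $\bH\supset\bH_0$ be the algebraic Heisenberg groups of $X_a\otimes Y$ and
$X_0\otimes Y$. In $\cK(\bw)$ replace each factor $U$ by $U\ltimes(\bar E\otimes\bar Y)$,
and denote a point of the resulting variety by $\tilde k$. Define
\[
\widetilde\cD=\{\,(g,h,\tilde k)\mid h\in\bH,\ (gh)^{-1}F(gh)=\mu(\tilde k)\,\},
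\]
with its projection $\mathrm{pr}\colon\widetilde\cD\to\cD_X(\bw)$. The finite Heisenberg
group of $X\otimes Y$ acts on the left, and $\bH_0^F$ acts on the right. The group
$G(X)\times\Gamma\times G(Y)$ acts compatibly.

\begin{lem}\label{l:heis}
The part of $R\mathrm{pr}_!\cO$ with central character $\psi$ is equivariantly
isomorphic, up to an even shift, to the constant sheaf
$\omega_{X,Y}\otimes\omega_{X_0,Y}^\vee\otimes\det_Y^\nu$.
\end{lem}
\begin{proof}
Since $p$ is invertible in $\cO$, the Stone--von Neumann theorem shows that this part is
$\omega_{X,Y}\otimes\omega_{X_0,Y}^\vee\otimes\cL_\psi$ for an equivariant complex
$\cL_\psi$. We first show that $\cL_\psi$ is invertible, and then compute it by a fixed
point formula.

For $0\leq j\leq r$, let $g_j$ be the product of $g$ and the factors of $\mu(k)$ up to
the $j$th copy of $U$. Put $I_j=g_j\bar E\otimes\bar Y$. In the Heisenberg group of
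$\bar X\otimes\bar Y$, the fiber of $\mathrm{pr}$ is
\[
\{\,(h,i_0,\dots,i_r)\mid i_j\in I_j,\ h^{-1}F(h)=i_0\cdots i_r\,\}.
\]
We have $I_r=F(I_0)$ and $I_j\cap I_{j+1}^\perp=I_j\cap I_{j+1}$. The $g_j$ identify all
the spaces $I_j^\perp/I_j$ with $\bar X_0\otimes\bar Y$, compatibly with each other and
with $F$.

Divide the fiber product of two copies of $\widetilde\cD$ by the left Heisenberg group. We
get the variety of chains $h_{j+1}=i_j^{-1}h_ji'_j$ with $h_{r+1}=F(h_0)$. Let $v_j$ be the
vector part of $h_j$, and put $\delta_j=i'_j-i_j$. Then $v_{j+1}=v_j+\delta_j$, and the
central coordinate contributes the phase $\sum_j\langle v_j,i_j+\delta_j/2\rangle$.
Integration over the $i_j$ imposes $v_j\in I_j^\perp$, and there the phase vanishes. The
$v_j$ then have a common class in $\bar X_0\otimes\bar Y$, and this class is rational. The
chains with a given class form an iterated affine bundle. The $\bH_0^F$-invariant part is
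given by the class $0$. We obtain an equivariant isomorphism
\begin{equation}\label{e:inverse}
\cL_\psi\otimes\cL_{\psi^{-1}}\simeq\cO[-2D],\qquad
D=2(r+1)\dim I_0-\sum_{j<r}\dim\frac{I_j}{I_j\cap I_{j+1}} .
\end{equation}
The last sum is $\nu\dim Y$, so $D$ is even.

The forms $\langle1,1\rangle$ and $\langle-1,-1\rangle$ are isometric over $\Fq$. Applying
the construction to $Y\oplus Y$ therefore gives
$\cL_\psi^{\otimes2}\simeq\cL_{\psi^{-1}}^{\otimes2}$. Hence $\cL=\cL_\psi[D]$ is a lisse
sheaf of rank one whose fourth power is equivariantly trivial.

The sheaf $\cL$ descends to $\cK(\bw)$, which is the product of an affine space and a torus.
It is tame, so it is determined by its restriction to the locus where all unipotent
variables and all $\xi$ are trivial. There it is pulled back from $T$, and we can use the
action of $T$ from (R2). It remains to compute the action of
$T^{wF}\times\Gamma\times G(Y)$ on the stalk at a point where $g^{-1}F(g)$ is the product of
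the letters $n_i$.

At such a point $gX_0$ is a rational subspace of $X$. Let $X_1$ be its orthogonal
complement. On the $\psi$-part, the cohomology of the fiber is the tensor product of
$\omega_{X_0,Y}\otimes\omega_{X_0,Y}^\vee$ with that of the fiber for $X_1$. So $\Gamma$ acts
trivially on $\cL$, and we may assume that $X_0=0$. Elements of $p$-power order also act
trivially.

Let $\gamma$ be a semisimple element of $T^{wF}$ or of $G(Y)$. Its fixed points in the fiber
form the analogous variety for $(X\otimes Y)^\gamma$ and the subspaces $I_j^\gamma$. The proof
of \eqref{e:inverse} applies to this variety. So its $\psi$-cohomology has rank
$|(X\otimes Y)^\gamma|^{1/2}$ and lies in a single degree $D^\gamma$. On the other hand,
\[
\mathrm{tr}(\gamma,\omega_{X,Y})=|(X\otimes Y)^\gamma|^{1/2}.
\]
For $\gamma$ in the orthogonal member this follows from the permutation model. For $\gamma$
in the symplectic member, the trace is a product of an even number of Weil character values,
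which are real and have the same sign (cf.~\cite{Gerardin} \S4).

By the fixed point formula (cf.~\cite{DL} theorem 3.2), $\gamma$ acts on $\cL$ by
$(-1)^{D^\gamma}$. If $\gamma\in T^{wF}$, then $D^\gamma$ is a multiple of $\dim Y$, so it is
even. If $\gamma\in G(Y)$, then $D^\gamma\equiv\nu\dim Y^\gamma$ modulo $2$, and
$(-1)^{\dim Y^\gamma}=\det_Y(\gamma)$.
\end{proof}

\subsection{Commutation with theta lifting}\label{s:commute}
We complete the notation of Subsection~\ref{s:statement} by putting
$\Omega_{V,W}=\Omega_{W,V}^\vee$ and $\Omega^0_{V,W}=(\Omega^0_{W,V})^\vee$. These are the
Weil bimodules for $\psi^{-1}$ with the sides interchanged.

\begin{prop}\label{p:commute}
Let $X,Y$ be attached to spaces $X_0,Y_0$ of opposite kinds. Then
\begin{equation}\label{e:commute}
\Omega_{Y,X}\otimes_{B_X}P_X\simeq P_Y\otimes_{A_Y}\Omega^0_{Y,X}
\end{equation}
as $(B_Y,A_X)$-bimodules. For a standard word $\bw$ and $y\in\Irr(A_X)$ we have
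\begin{equation}\label{e:commutechar}
\Omega_{Y,X}\otimes R_{\bw,\theta}(y)=R_{\bw,\theta}(\Omega^0_{Y,X}\otimes y).
\end{equation}
\end{prop}
\begin{proof}
Let $\bw$ be any word such that $(-1)^\nu$ is the type of $V_t$. We compute in two ways the
$\psi$-part of the direct image of $\psi(f)$ from $\widetilde\cD/G(X)$ to $T$. By
Lemma~\ref{l:heis} it is, up to a shift,
\begin{equation}\label{e:first}
\bigl(\omega_{X,Y}\otimes^L_{G(X)}\cP_X(\bw)\bigr)\otimes\omega^\vee_{X_0,Y}
\otimes\det\nolimits_Y^\nu .
\end{equation}

\emph{Step 1: chains of isotropic maps.} The variety $\widetilde\cD/G(X)$ consists of the
pairs $(h,\tilde k)$ with $\mu(k)F(h)=h\mu(\tilde k)$. These are chains in $\bH$ from $h$ to
$F(h)$, with one step $h\mapsto k_j^{-1}h\tilde k_j$ for each factor. Write
\[
h=\phi\,c\,i,\qquad
\phi\in\bar E^*\otimes\bar Y=\Hom(\bar E,\bar Y),\quad c\in\bH_0,\quad
i\in\bar E\otimes\bar Y,
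\]
and put $\phi_j=\phi(e_j)$. We have $U=(U\cap\GL(E))\ltimes N$. An element of $N$ is given by
a pair $(v,b)$, where $v\in\bar X_0\otimes\bar E$ and $b$ lies in $\Lambda^2\bar E$ or
$S^2\bar E$ according as $X$ is orthogonal or symplectic. The steps are as follows.
\begin{itemize}
\item A factor $k_j\in\GL(E)$ replaces $\phi$ by $\phi\circ k_j$ and fixes $c$.
\item A factor $(v,b)$ fixes $\phi$. It multiplies $c$ on the left by
$\pm(1\otimes\phi)(v)$ and by a central element. The latter is the pairing of the Gram
matrix of $\phi$ with the sum of a non-zero multiple of $b$ and a quadratic expression in
$v$.
\item A factor $\bar E\otimes\bar Y$ makes $i$ arbitrary.
\item A letter $n_a$ replaces $\phi_a$ by a non-zero multiple $\phi'_a$ of the $a$th
component of $i$, hence by an arbitrary vector. It multiplies $c$ by the central element
$\kappa\langle\phi_a,\phi'_a\rangle$, where $\kappa\in\Fq^\times$ is a constant.
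\end{itemize}
Integration over the variables $b$ forces every $\phi$ to have isotropic image. The
remaining components of the variables $i$ form an affine space. We are left with chains of
isotropic maps from $\phi$ to $F(\phi)$, together with $v_0,\dots,v_r$ and $c$ such that
\begin{equation}\label{e:c}
F(c)=(1\otimes\phi^{(r)})(v_r)\cdots(1\otimes\phi^{(0)})(v_0)\,c .
\end{equation}
Here $\phi^{(j)}$ is the value of $\phi$ at the $j$th copy of $U$. The phase is
$f+\sum\kappa\langle\phi_a,\phi'_a\rangle$, the sum being over the letters $n_a$.

\emph{Step 2: degenerate chains do not contribute.} Stratify by the first index at which
each $\phi$ fails to be injective, and by the vanishing of the pairings
$\langle\phi_a,\phi'_a\rangle$. To study a stratum we may assume, by (R1) and (R2), that the
word is standard, and we may move $\tau$ to any place.

Suppose that $\phi_j$ is the first vector which depends linearly on its predecessors. Then
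rescaling $\phi_j$ is the effect of an element of $U\cap\GL(E)$ depending algebraically on
$\phi$. So it is absorbed by the adjacent unipotent variable. Suppose instead that
$\langle\phi_a,\phi'_a\rangle=0$. Then rescaling $\phi_a$ just before this letter has no
effect on the rest of the chain. In both cases the direct image is constant along a
coordinate subgroup of $T$. So its part with all $\theta_j\neq1$ is zero.

\emph{Step 3: the remaining chains.} Let $\bw^\natural$ be the word for $Y$ obtained by
inserting a Gauss letter before each $n_a$. This letter rescales the $a$th coordinate so
that its parameter is $\langle\phi_a,\phi'_a\rangle$, and its phase is $\kappa$ times the
parameter. Restricting the partial products $g_j$ to $\bar E$ gives a map from
$\cD_Y(\bw^\natural)/G(Y_0)$ to the variety of the remaining chains of maps $\phi$, with
their parameters in $\GL(E)$.

This map is an iterated affine bundle. Indeed, along a chain the spaces
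$\phi(\bar E)^\perp/\phi(\bar E)$ are canonically identified, so the closing condition gives
the first of them an $\Fq$-structure. A point of $\cD_Y(\bw^\natural)$ over the chain consists
of a rational isometry from $Y_0$ onto this space, an extension of it and $\phi$ to an
isometry $g$, and the $N$-components of the unipotent variables. The first choice is a
$G(Y_0)$-torsor. The other choices run through affine spaces, the last $N$-component being
determined. The rational structure does have the type of $Y_0$, because for the other type
the variety $\cD_Y(\bw^\natural)$ is empty.

After pulling back to $\cD_Y(\bw^\natural)$ and replacing $c$ by $c^{-1}$, equation
\eqref{e:c} defines, up to an affine space, the Heisenberg family for the word
$\bw^\natural$ and the space $X_0$. By Lemma~\ref{l:heis}, the part of \eqref{e:first} with
all $\theta_j\neq1$ is therefore the same part of
\[
\bigl(\cP_Y(\bw^\natural)\otimes^L_{G(Y_0)}\omega_{X_0,Y_0}\bigr)
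\otimes\omega^\vee_{X_0,Y}\otimes\det\nolimits_{X_0}^\nu,
\]
up to a shift. The shift is even, because the parities of $l(n_a)$ for $X$ and $Y$ are
opposite and each Gauss letter has length $-1$.

Cancel $\omega^\vee_{X_0,Y}$ by the Stone--von Neumann theorem, and multiply by the
idempotents, using (F3). If $X$ is orthogonal, the factor $\det_{X_0}^\nu$ is the twist in the
definition of $P_X(\bw)$. If $Y$ is orthogonal, the locally constant function $\det g$ on
$\cD_Y(\bw^\natural)$ converts $\det_Y^\nu$ into $\det_{Y_0}^\nu$, which is the twist in the
definition of $P_Y(\bw^\natural)$. So
\[
\Omega_{Y,X}\otimes^L_{B_X}P_X(\bw)\simeq P_Y(\bw^\natural)\otimes^L_{A_Y}\Omega^0_{Y,X}
\]
up to an even shift, compatibly with the monodromy on $T$. For a standard word this gives
\eqref{e:commutechar} by (R2). For a tilting word both sides lie in degree $0$, and
$P_Y(\bw^\natural)\simeq P_Y(\bw)$ by Corollary~\ref{c:frames}. This gives \eqref{e:commute}.
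\end{proof}

\section{Compatibility with the Howe Correspondence}

\subsection{Comparison of endomorphism algebras}
Let $X,Y$ be attached to spaces of opposite kinds. Let $\cC$ be the endomorphism algebra of
the bimodule $\Omega^0_{X,Y}$. By (F3) it is commutative. Its homomorphisms to $\cO$
correspond to the pairs $(y_X,y_Y)$ of characters related by $\Omega^0_{X,Y}$.

The algebra $C_Y$ acts on $\Omega_{X,Y}\otimes_{B_Y}P_Y\simeq P_X\otimes_{A_X}\Omega^0_{X,Y}$.
Since $P_X$ is a frame, the bimodule endomorphisms of the right side form
$C_X\otimes_{Z_X}\cC$. So we get a homomorphism of $\cC$-algebras
\[
\iota\colon C_Y\otimes_{Z_Y}\cC\longrightarrow C_X\otimes_{Z_X}\cC .
\]
Under the Morita equivalences given by $P_X$ and $P_Y$, the bimodule $\Omega_{X,Y}$ becomes
\begin{equation}\label{e:transport}
(C_X\otimes_{Z_X}\cC)\otimes_\cC\Omega^0_{X,Y},
\end{equation}
with $C_Y$ acting on the right through $\iota$.

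\begin{lem}\label{l:iota}
The homomorphism $\iota$ is an isomorphism.
\end{lem}
\begin{proof}
Both algebras are projective over $\cC$. So it suffices to treat the specialization at each
pair $(y_X,y_Y)$. This is a homomorphism between orders in semisimple $K$-algebras.

The simple factors of the source correspond to the characters $\rho\in\Irr(B_Y)$ with label
$y_Y$. By \eqref{e:commute}, $P_Y\otimes y_Y$ is contained in
$\Omega_{Y,X}\otimes P_X\otimes y_X$. So each such $\rho$ is related by the Weil
representation to a character with label $y_X$. This means that the specialization is
injective.

By symmetry there is also an injective homomorphism in the opposite direction. An injective
endomorphism of an order preserves the trace form, hence the discriminant, and so it is onto.
Therefore the specialization is an isomorphism.
\end{proof}

\subsection{Transfer along a Witt tower}
Let $\cY$ be the set of spaces $Y$ attached to all symplectic $Y_0$, or the set of those
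attached to all split orthogonal $Y_0$. In this subsection we assume that each $Y\in\cY$ has
a trivialization, and that each $H_Y$ is a central $A^\circ$-bimodule. Let $X$ be attached to
any space $X_0$ of the opposite kind.

\begin{lem}\label{l:doubling}
For $Y,Y'\in\cY$, the $A^\circ$-bimodule $\Hom_{B_X}(\Omega_{X,Y'},\Omega_{X,Y})$ is centrally
generated.
\end{lem}
\begin{proof}
The sum of $Y$ and the negative of $Y'$ is a split space $L\oplus L^*$. The module
$\Hom_{G(X)}(\omega_{X,Y'},\omega_{X,Y})$ consists of the $G(X)$-invariant functions on
$\Hom(L,X)$.

The characteristic function of $0$ is fixed by the Siegel parabolic subgroup. Apply partial
Fourier transforms to it, and then project to the characters of the unipotent radical. We
obtain the characteristic function of the set of $\phi$ which vanish on a given subspace and
have a given Gram matrix. By Witt's theorem, the $G(X)$-orbit of $\phi$ is determined by its
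kernel and its Gram matrix. So these functions span the invariants over $\cO$, by M\"obius
inversion. Hence the module of invariants is a quotient of the permutation module on the
maximal isotropic subspaces of $L\oplus L^*$.

Such a subspace is given by isotropic subspaces $I\subset Y$ and $I'\subset Y'$, together with
an isometry $I^\perp/I\to I'^\perp/I'$. So the permutation bimodule of a
$G(Y')\times G(Y)$-orbit is Harish-Chandra restriction to $G(I^\perp/I)$ followed by
Harish-Chandra induction, with $\GL(I)$ and $\GL(I')$ acting trivially. These functors
preserve the series. After multiplication by the idempotents $e_t$, this bimodule is therefore
zero or a quotient of a tensor product of bimodules $H_{Y''}$ and $H_{Y''}^\vee$ with
$Y''\in\cY$. Tensor products and quotients of centrally generated bimodules are centrally
generated.
\end{proof}

\begin{prop}\label{p:transfer}
There is a trivialization of $X$ for which $\Omega_{X,Y}\simeq A^\circ\otimes\Omega^0_{X,Y}$
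for all $Y\in\cY$.
\end{prop}
\begin{proof}
Choose $Y'\in\cY$ with $Y'_0=L\oplus L^*$ and $\dim L=\dim X_0$. Give $L$ a form isometric to
$X_0$. The functions supported on the isometries $L\to X_0$ form an isotypic component of
$\omega_{X_0,Y'_0}$ for the unipotent radical of the Siegel parabolic subgroup. It is the
regular bimodule of $G(X_0)$. Hence $A_X$ is a direct summand of the left module
$\Omega^0_{X,Y'}$. The algebra $\cC'=\End(\Omega^0_{X,Y'})$ preserves this decomposition, and
acts on $A_X$ through a homomorphism of $Z_X$-algebras $\cC'\to Z_X$.

Base change of Lemma~\ref{l:iota} along this homomorphism gives an isomorphism
$C_X\simeq A^\circ\otimes Z_X$. By \eqref{e:transport}, $A^\circ\otimes A_X$ is then a direct
summand of $\Omega_{X,Y'}$ as an $(A^\circ\otimes A_X,A^\circ)$-bimodule.

Now let $Y\in\cY$ be arbitrary. As an $A^\circ$-bimodule, $\Omega_{X,Y}$ is a direct summand of
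$\Hom_{B_X}(\Omega_{X,Y'},\Omega_{X,Y})$. So it is centrally generated by
Lemma~\ref{l:doubling}. By \eqref{e:transport} we have
\[
\Omega_{X,Y}=N\otimes_\cC\Omega^0_{X,Y},
\]
where $N$ is $A^\circ\otimes\cC$ with the right action twisted by the automorphism $\iota$. Thus
$\Omega_{X,Y}$ is free over $A^\circ$ on each side, and it is central by
Lemma~\ref{l:central}(i).

The bimodule $N$ is the module of $(A_X,A_Y)$-homomorphisms from $\Omega^0_{X,Y}$ to
$\Omega_{X,Y}$. It embeds with torsion-free cokernel in a sum of copies of $\Omega_{X,Y}$. So it
is central by Lemma~\ref{l:central}(ii). This means that
$N=A^\circ\otimes_{Z(A^\circ)}N_0$, where $N_0$ is the centralizer of $A^\circ$ in $N$.

As a left module, $N$ is free of rank one over $A^\circ\otimes\cC$. So $N_0$ has dimension one
modulo every maximal ideal of the semilocal ring $Z(A^\circ)\otimes\cC$, and hence it is cyclic.
A generator of $N_0$ gives an isomorphism of bimodules $A^\circ\otimes\cC\simeq N$. Therefore
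$\Omega_{X,Y}\simeq A^\circ\otimes\Omega^0_{X,Y}$.

It remains to check \eqref{e:L} for $X$. Apply $\Omega_{X,Y'}$ to \eqref{e:L} for $Y'$, use
\eqref{e:commutechar}, and separate the terms by their labels. This gives \eqref{e:L} for every
character of $A_X$ occurring in $\Omega^0_{X,Y'}$, that is, for all of them.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of the theorem]
For the spaces $V$ with $V_0$ split, take the trivializations of Proposition~\ref{p:orth}.
Proposition~\ref{p:transfer} gives trivializations of all symplectic spaces $W$ such that
\begin{equation}\label{e:goal}
\Omega_{W,V}\simeq A^\circ\otimes\Omega^0_{W,V}
\end{equation}
whenever $V_0$ is split.

We claim that every $H_W$ is central. Realize $\omega_{V^+,W^+}$ on the functions from $W^+$ to
$\omega_{V,W^+}$. Take coinvariants under the unipotent radical of the stabilizer of the added
isotropic line of $V^+$. The functions supported at $0$ give $\omega_{V,W^+}$, and those
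supported on $W^+\smallsetminus\{0\}$ give the Harish-Chandra induction of $\omega_{V,W}$
(cf.~\cite{Kudla}, \cite{MQZ} \S2). So $H_W\otimes_{B_W}\Omega_{W,V}$ is a direct summand of
$\Omega_{W^+,V^+}\otimes_{B_{V^+}}H_V$, which is centrally generated when $V_0$ is split. Choose
such a $V_0$ with $\dim V_0=2\dim W_0$. Then $A^\circ\otimes A_W$ is a direct summand of
$\Omega_{W,V}$, as in the proof of Proposition~\ref{p:transfer}. Hence $H_W$ is centrally
generated, and the claim follows from Lemma~\ref{l:central}.

We can now apply Proposition~\ref{p:transfer} to the symplectic tower. It gives trivializations
of the spaces $V$ with $V_0$ not split, for which
$\Omega_{V,W}\simeq A^\circ\otimes\Omega^0_{V,W}$ for all $W$. All our algebras are symmetric, so
taking duals gives \eqref{e:goal} for these $V$ as well. This proves (ii) with $A_t$ in place of
$A$. By \eqref{e:trans} and \eqref{e:L}, the equivalences send
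$r_{\bT_w\times\bT_0,\,\theta\otimes\theta_0}$ to $r_{\bT_w,\theta}\otimes r_{\bT_0,\theta_0}$.

It remains to give a Morita equivalence between $A_t$ and $A$ with property (i). Suppose first
that $-1$ is not an eigenvalue of $t$, which is always the case if $\ell=2$. We may assume that
$V_t\neq0$. The centralizer $G^{(0)}$ is then a Levi subgroup of $\SO(V_t)$, and the
$\rO(V_t)$-class of $t$ splits into two $\SO(V_t)$-classes. So induction gives a Morita
equivalence between $A_t$ and the sum of blocks of $\SO(V_t)$ belonging to one of them. By (F1)
the latter is Morita equivalent to $\cO G^{(0)}e_1$.

Suppose next that $-1$ is an eigenvalue of $t$. Twisting by the spinor norm character identifies
$A_t$ with $\cO[\rO(V_t)]e_{-t}$ and sends $R_{\bT^*,s}$ to $R_{\bT^*,-s}$ (cf.~\cite{Pan19}
\S3.4, \S4.1). We have $-t=t'\times1$, where $t'$ has no eigenvalue $\pm1$.
Proposition~\ref{p:orth} for $t'$ gives a Morita equivalence with
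$A_{t'}\otimes\cO G^{(1)}e_1$, and the first case applies to $A_{t'}$.

Each of these equivalences matches the normalized Deligne--Lusztig characters. Their composite
does not depend on $X$. Composing it with the equivalences given by the trivializations, we
obtain the required $\Xi_X$.
\end{proof}

\begin{proof}[Proof of the corollary]
Morita equivalences commute with reduction modulo $\pi$ and with derived tensor products. So the
first assertion follows from (ii) and the K\"unneth formula. If $M$ is simple, it is absolutely
simple. For any module $N'$, the submodules of $M\otimes N'$ are then exactly the modules
$M\otimes N''$ with $N''\subset N'$. This gives the second assertion.
\end{proof}

\begin{thebibliography}{AMR96}

\bibitem[Aub94]{Aubert}
A.-M. Aubert, \emph{S\'eries de Harish-Chandra de modules et correspondance de Howe modulaire},
J. Algebra \textbf{165} (1994), 576--601.

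\bibitem[AMR96]{AMR}
A.-M. Aubert, J.~Michel, and R.~Rouquier, \emph{Correspondance de Howe pour les groupes
r\'eductifs sur les corps finis}, Duke Math. J. \textbf{83} (1996), 353--397.

\bibitem[BY13]{BY}
R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory
\textbf{17} (2013), 1--98.

\bibitem[BR03]{BR}
C.~Bonnaf\'e and R.~Rouquier, \emph{Cat\'egories d\'eriv\'ees et vari\'et\'es de
Deligne--Lusztig}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{97} (2003), 1--59.

\bibitem[BM89]{BM}
M.~Brou\'e and J.~Michel, \emph{Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini},
J. Reine Angew. Math. \textbf{395} (1989), 56--67.

\bibitem[Del77]{SGA}
P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math., vol.~569,
Springer, 1977.

\bibitem[DL76]{DL}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields},
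Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[Deo85]{Deodhar}
V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. \textbf{79}
(1985), 499--511.

\bibitem[Ete24]{Eteve}
A.~Eteve, \emph{Tilting representations of finite groups of Lie type}, arXiv:2412.13326.

\bibitem[Ete25]{Eteve2}
A.~Eteve, \emph{Jordan decomposition, categorical traces and Deligne--Lusztig theory},
arXiv:2501.04113.

\bibitem[G\'er77]{Gerardin}
P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46}
(1977), 54--101.

\bibitem[How73]{Howe}
R.~Howe, \emph{Invariant theory and duality for classical groups over finite fields, with
applications to their singular representation theory}, preprint, Yale University, 1973.

\bibitem[IT18]{IT1}
N.~Imai and T.~Tsushima, \emph{Geometric construction of Heisenberg--Weil representations for
finite unitary groups and Howe correspondences}, arXiv:1812.10226.

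\bibitem[IT20]{IT2}
N.~Imai and T.~Tsushima, \emph{Mod $\ell$ Weil representations and Deligne--Lusztig inductions
for unitary groups}, arXiv:2002.05872.

\bibitem[Kri25]{Kriz}
S.~Kriz, \emph{Howe duality over finite fields III: Full computation and the Gurevich--Howe
conjectures}, arXiv:2506.22986.

\bibitem[Kud86]{Kudla}
S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. \textbf{83} (1986), 229--255.

\bibitem[LY20]{LY}
G.~Lusztig and Z.~Yun, \emph{Endoscopy for Hecke categories, character sheaves and
representations}, Forum Math. Pi \textbf{8} (2020), e12.

\bibitem[MQZ22]{MQZ}
J.-J. Ma, C.~Qiu, and J.~Zou, \emph{Generic Hecke algebra and theta correspondence over finite
fields}, arXiv:2208.00431.

\bibitem[Pan19]{Pan19}
S.-Y. Pan, \emph{Lusztig correspondence and Howe correspondence for finite reductive dual
pairs}, arXiv:1906.01158.

\bibitem[Pan22]{Pan22}
S.-Y. Pan, \emph{On the unicity and the ambiguity of Lusztig parametrizations for finite
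classical groups}, arXiv:2206.04900.

\bibitem[Tak26]{Takaya}
Y.~Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\bibitem[Wan24]{Wang}
Z.~Wang, \emph{Lusztig's Jordan decomposition and a finite field instance of relative Langlands
duality}, arXiv:2406.17514.

\bibitem[Won66]{Won}
M.~Wonenburger, \emph{Transformations which are products of two involutions}, J. Math. Mech.
\textbf{16} (1966), 327--338.

\bibitem[Zhu25]{Zhu}
X.~Zhu, \emph{Tame categorical local Langlands correspondence}, preprint, 2025.

\end{thebibliography}

\end{document}
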